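\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\heading}[1]{\par\bigskip\noindent\textbf{#1}\par\nobreak\medskip}
\newcommand{\refitem}{\par\noindent\hangindent=1.5em}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A short proof of the quantum graph limit\\ for a strong constraining potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A particle in the plane is confined near a graph by a quadratic potential of strength $\eps^{-2}$. Dell'Antonio and Tenuta showed that the limit motion is free along the edges and that, for a smoothed graph with two edges, it generically obeys Dirichlet conditions at the vertex. We give short, self-contained proofs. The Dirichlet limit follows from one explicit approximate solution: an odd free wave, divided by the arc length and multiplied by a zero-energy solution. The argument covers every transverse mode and gives a rate. It allows the corner to be rounded on a scale $\delta\gg\eps^{1/3}$, where $\delta\gg\eps^{1/10}$ was required before.
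\end{abstract}

\heading{I. INTRODUCTION}

An electron in a network of quantum wires, or on the skeleton of a conjugated molecule, travels along a graph $\Gamma\subset\R^2$ while strong forces hold it in the transverse direction. A simple model for this situation is the Hamiltonian
\begin{equation}\label{H}
H=-\frac12\Delta+\frac{1}{2\eps^2}\,d_\Gamma^2\qquad\text{on }L^2(\R^2),
\end{equation}
where $d_\Gamma$ is the distance from $\Gamma$. The transverse states have width $\eps^{1/2}$, and one asks which motion on $\Gamma$ is left when $\eps\to0$. The delicate point is the boundary condition at the vertices.

Dell'Antonio and Tenuta (2006), quoted below as DT, obtained two results. For any finite graph with straight edges, the transverse modes decouple weakly and the limit solves the free Schr\"odinger equation on each edge. For two half-lines whose corner is rounded on a length $\delta$, with $\eps^{1/10}\ll\delta\ll1$, the dynamics converges generically to the one with Dirichlet conditions at the vertex.

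Their proof of the second result has three stages. The plane is replaced by a tube with hard walls, through a refinement of the energy estimates of Froese and Herbst (2001). The motion in the tube is then reduced to a one-dimensional Hamiltonian $K_\delta$, which requires bounds on the derivatives of $e^{-itK_\delta}f$. Finally, the limit of $K_\delta$ is computed from a factorized resolvent formula.

Later work has dealt mostly with hard walls and with resolvents. For a bent strip, Albeverio \emph{et al.} (2007) used low-energy expansions to find what ``generically'' has to mean: the limit is the Dirichlet operator exactly when $K_1$ has no zero-energy resonance. Golovaty and Hryniv (2010) gave an elementary proof of the one-dimensional step. They insert a rescaled zero-energy solution and a second corrector near the origin, and then repair the jumps that this creates. Cacciapuoti (2011) solved the resolvent equation approximately in the strip itself, by matching the edges to the Green function of the bend. His error, the width divided by the power $3/2$ of the length of the bend, is the one that we shall find for \eqref{H}. For junctions of several tubes see Molchanov and Vainberg (2007), Grieser (2008) and Dell'Antonio and Costa (2010).

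From Golovaty and Hryniv and from Cacciapuoti we take the idea that, inside the bend, the wave function is close to a multiple of a zero-energy solution $w_\delta$. Our observation is that no gluing or matching is needed. If $F_t$ is an odd free wave and $s$ is the arc length, then
\[
G_t(s)=w_\delta(s)\,\frac{F_t(s)}{s}
\]
is smooth on the whole line, and a one-line identity shows that it solves the Schr\"odinger equation for $K_\delta$ up to $O(\delta)$. The two substitutions involved are classical. Factoring out a zero-energy solution is Jacobi's (or the ground state) transformation, and division by $s$ turns odd waves on the line into radial waves in $\R^3$. To our knowledge they have not been combined for this problem. We multiply $G_t$ by the transverse mode and apply Duhamel's formula once, directly in the plane. This replaces all three stages, and no estimate on the true solution is used apart from conservation of its norm.

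Section II treats a general graph. There we keep the test functions of DT and only shorten the argument. Section III, which does not depend on that result, contains the proof of the Dirichlet limit. Norm resolvent convergence of $K_\delta$ is no longer needed, but it is one of the theorems of DT, so we also give a short proof of it, with rate $O(\delta)$.

Both statements of section III assume that there is no resonance. DT announce their result as a generic one, but their theorem~4 is printed without a hypothesis of this kind. We show at the end that nothing is lost: in their range of $\delta$, the Dirichlet limit is false whenever our hypothesis fails. Throughout, we use only textbook analysis and geometry.

\heading{II. THE LIMIT ALONG THE EDGES}

We first fix notation for both sections. Let $\Phi_m^\eps(y)=\eps^{-1/4}\Phi_m(\eps^{-1/2}y)$, where $\Phi_m$ is the real normalized Hermite function, so that
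\[
\Big(-\frac12\partial_y^2+\frac{y^2}{2\eps^2}\Big)\Phi_m^\eps=\frac{E_m}{\eps}\,\Phi_m^\eps,\qquad E_m=m+\frac12 .
\]
We write $O(\eps^\infty)$ for a quantity whose norm is $O(\eps^N)$ for every $N$. By Gaussian decay, for fixed $c>0$ and integers $a,b\ge0$,
\begin{equation}\label{tail}
\norm{y^a\partial_y^b\Phi_m^\eps}_{L^2(\abs y\ge c\eps^{1/3})}=O(\eps^\infty).
\end{equation}
We fix a mode $n\ge0$ and a time $T>0$, and remove the fast phase by setting $\Ht=H-E_n/\eps$. The potential grows at most quadratically, so the domain of $\Ht$ contains the Schwartz space $\mathcal S(\R^2)$. Constants $C$ never depend on $\eps$, $\delta$ or $t\in[0,T]$.

In this section $\Gamma$ consists of finitely many segments and half-lines $e_j$, which meet only at their endpoints. Choose Cartesian coordinates $(x_j,y_j)$ in which the interior of $e_j$ is $(0,l_j)\times\{0\}$, with $l_j\le\infty$. Given $f\in C_0^\infty(0,l_{j_0})$, put
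\[
\psi_t=e^{-it\Ht}\big[f(x_{j_0})\Phi_n^\eps(y_{j_0})\big],\qquad
s_j^m(t,x_j)=\int_\R\Phi_m^\eps(y_j)\,\psi_t(x_j,y_j)\,dy_j .
\]
The following statement comprises theorems 1 and 2 of DT.

\begin{theo}\label{edges}
Let $\eps\to0$, and give $L^\infty((0,T),L^2(\R))$ its weak$^*$ topology. If $m\ne n$, then $s_j^m\to0$. The family $s_j^n$ has convergent subsequences, and each limit $v$ satisfies $i\partial_tv=-\frac12\partial_x^2v$ in $\mathcal D'((0,T)\times(0,l_j))$.
\end{theo}

\begin{proof}
The Schwarz inequality gives $\norm{s_j^m(t)}\le\norm f$. Hence convergent subsequences exist, and convergence to zero can be tested on a total subset of $L^2(\R)$. Remove from the line $y_j=0$ the finitely many points which are vertices or transversal crossings with an edge. Each remaining interval lies inside an edge or is disjoint from $\Gamma$. The functions $g\in C_0^\infty$ supported in one of these intervals form a total set.

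Suppose that the interval lies inside an edge. For $x_j\in\operatorname{supp}g$ we have $d_\Gamma\le\abs{y_j}$, with equality when $\abs{y_j}$ is less than some $c>0$. By \eqref{tail},
\[
\Ht(g\Phi_m^\eps)=\Big(\frac{m-n}{\eps}\,g-\frac12g''\Big)\Phi_m^\eps+O(\eps^\infty).
\]
Applied to the initial state, this gives $\norm{\Ht\psi_t}=\norm{\Ht\psi_0}\le C$. Paired with $\psi_t$, it gives
\[
i\frac{d}{dt}\langle g,s_j^m\rangle=\langle g\Phi_m^\eps,\Ht\psi_t\rangle
=\frac{m-n}{\eps}\langle g,s_j^m\rangle-\frac12\langle g'',s_j^m\rangle+O(\eps^\infty).
\]
The middle member is bounded, so $\langle g,s_j^m\rangle=O(\eps)$ if $m\neq n$. If $m=n$, integrate against a function in $C_0^\infty(0,T)$ and pass to the limit. This gives the equation for $v$.

Suppose instead that the interval is disjoint from $\Gamma$. Then $d_\Gamma\ge c$ on $\operatorname{supp}g\times[-c,c]$ for some $c>0$, while $\norm{d_\Gamma\psi_t}^2\le2\eps^2\langle\psi_t,H\psi_t\rangle\le C\eps$. Together with \eqref{tail}, this gives $\langle g,s_j^m\rangle=O(\eps^{1/2})$.
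\end{proof}

\heading{III. THE VERTEX OF A BROKEN LINE}

Let $0<\vartheta<\pi$ and let $k\in C_0^\infty(-1,1)$ be real, with $\int k=1$. Let $\Gamma_1$ be a curve without self-intersections whose curvature, as a function of the arc length $s\in\R$, is $\vartheta k$. The curve $\Gamma_\delta=\delta\,\Gamma_1$ has curvature
\[
k_\delta(s)=\frac\vartheta\delta\,k\Big(\frac s\delta\Big),
\]
and it tends to a broken line with turning angle $\vartheta$. From now on $H$ is the operator \eqref{H} with $\Gamma=\Gamma_\delta$, and $0<\eps\le\delta^3\le1$.

Outside a compact set $\Gamma_1$ consists of two diverging half-lines, so it has a tubular neighbourhood of constant radius $\rho\in(0,1]$. We take $\rho$ so small that $\rho\abs{k_1}\le1/2$. By scaling, the arc length $s$ and the signed distance $u$ from $\Gamma_\delta$ are coordinates on the tube $\{d_\Gamma<\rho\delta\}$. With the appropriate sign of $u$, the metric is $h^2ds^2+du^2$, where
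\[
h=1+uk_\delta(s)\in[\tfrac12,\tfrac32].
\]
Fix $\chi\in C_0^\infty(-\rho,\rho)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. A function $g$ on the line is placed in the $n$-th transverse mode by
\[
Jg=h^{-1/2}g(s)\phi(u),\qquad \phi(u)=\chi(u/\delta)\,\Phi_n^\eps(u),
\]
with $Jg=0$ outside the tube. The map $J$ sends $\mathcal S(\R)$ continuously into $\mathcal S(\R^2)$, and $\norm{Jg}=\norm\phi\,\norm g\le\norm g$. By \eqref{tail}, $\phi=\Phi_n^\eps+O(\eps^\infty)$. Thus, if $f$ has compact support inside one edge and $\delta$ is small, $Jf$ is the product state $f(x)\Phi_n^\eps(y)$ of DT up to $O(\eps^\infty)$.\footnote{Other conventions lead to the same theorem. Measuring $x$ from the point where the two straight lines meet translates $f$ by $O(\delta)$. Omitting $h^{-1/2}$, or cutting off sharply at the boundary of the tube, changes $J$ by $O(\eps^{1/2}/\delta)$ in norm.}

On the line we consider the operator
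\[
K_\delta=-\frac12\partial_s^2-\frac18k_\delta^2
\]
and the operator $K_D=-\frac12\partial_s^2$ with Dirichlet condition at $s=0$. Every solution of the zero-energy equation
\begin{equation}\label{zero}
w''+\tfrac14\vartheta^2k^2w=0
\end{equation}
is affine for $s\le-1$ and for $s\ge1$. The curve is called \emph{resonant} if some nonzero solution is bounded, that is, has $w'(-1)=w'(1)=0$. If the curve is not resonant, the map $w\mapsto(w'(-1),w'(1))$ is injective on the two-dimensional space of solutions, so the two slopes can be prescribed at will.

\begin{theo}\label{main}
Suppose that the curve is not resonant. For every $f\in C_0^\infty(\R\setminus\{0\})$,
\begin{equation}\label{rate}
\sup_{0\le t\le T}\norm{e^{-it\Ht}Jf-Je^{-itK_D}f}\le C\Big(\delta+\frac{\eps^{1/2}}{\delta^{3/2}}\Big).
\end{equation}
For every $f\in L^2(\R)$, the left-hand side tends to zero when $\delta\to0$ and $\eps^{1/3}/\delta\to0$.
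\end{theo}

We need one lemma, which carries approximate solutions from the line to the plane. It rests on the usual expression of the Laplacian in tubular coordinates (see, e.g., Duclos and Exner (1995)). The size of a function inside the bend will be measured by
\[
M(G)=\sup_{\abs s\le\delta}\big(\abs G+\delta\abs{G'}+\delta^2\abs{G''}\big).
\]

\begin{lem}\label{lift}
If $t\mapsto G_t\in\mathcal S(\R)$ is continuously differentiable, then
\[
\norm{e^{-it\Ht}JG_0-JG_t}\le\int_0^t\Big[\norm{(i\partial_\tau-K_\delta)G_\tau}
+C\frac{\eps^{1/2}}{\delta^{5/2}}M(G_\tau)+C\eps\norm{G_\tau}\Big]d\tau ,
\]
with $C$ independent of $G$.
\end{lem}

\begin{proof}
In the tube $d_\Gamma^2=u^2$ and $\Delta=h^{-1}\partial_sh^{-1}\partial_s+h^{-1}\partial_uh\,\partial_u$. The product rule gives $h^{1/2}\Delta h^{-1/2}=\partial_u^2-2K_\delta+R$, where
\[
R=(h^{-2}-1)\Big(\partial_s^2+\frac{k_\delta^2}{4}\Big)-\frac{2uk_\delta'}{h^3}\,\partial_s
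-\frac{uk_\delta''}{2h^3}+\frac{5u^2(k_\delta')^2}{4h^4}.
\]
Therefore, for $G\in\mathcal S(\R)$,
\[
h^{1/2}(\Ht J-JK_\delta)G=-\tfrac12\,\phi\,RG-\tfrac12\,G\,[\partial_u^2,\chi(u/\delta)]\Phi_n^\eps ,
\]
and we have to bound the right-hand side in $L^2(ds\,du)$. The function $RG$ vanishes for $\abs s\ge\delta$. Since $\abs{k_\delta^{(j)}}\le C\delta^{-1-j}$ and $\abs u\le\delta$, it satisfies $\abs{RG}\le C\abs u\delta^{-3}M(G)$. As $\norm{u\phi}\le C\eps^{1/2}$, the first term has norm at most $C\eps^{1/2}\delta^{-5/2}M(G)$. The commutator has coefficients $O(\delta^{-2})$, supported where $\abs u\ge c\delta\ge c\eps^{1/3}$. By \eqref{tail}, the second term has norm at most $C\eps\norm G$. The lemma now follows from Duhamel's inequality,
\[
\norm{e^{-it\Ht}JG_0-JG_t}\le\int_0^t\norm{(i\partial_\tau-\Ht)JG_\tau}\,d\tau .\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
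The last assertion follows from \eqref{rate} by density, because $\norm J\le1$. By linearity, and since the two edges play the same role, we may assume $f\in C_0^\infty(0,\infty)$.

Let $F_t$ solve $i\partial_tF_t=-\frac12F_t''$ on $\R$, with $F_0(s)=f(s)-f(-s)$. Division by $s$ maps odd Schwartz functions continuously to even ones, as one sees near $0$ from $F(s)/s=\int_0^1F'(rs)\,dr$. Hence $A_t=F_t/s$ and $A_t'/s$ are Schwartz functions. They depend smoothly on $t$ and do not depend on $\eps$ or $\delta$. With $s_+=\max(s,0)$, the method of images and the equation for $F_t$ give
\[
e^{-itK_D}f=s_+A_t,\qquad i\partial_tA_t=-\frac12A_t''-\frac{A_t'}{s}.
\]

Let $w$ be the solution of \eqref{zero} with $w'(-1)=0$ and $w'(1)=1$, and put
\[
w_\delta(s)=\delta\,w(s/\delta),\qquad G_t=w_\delta A_t .
\]
Since $K_\delta w_\delta=0$, we have $K_\delta G_t=-\frac12w_\delta A_t''-w_\delta'A_t'$, and so
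\begin{equation}\label{key}
(i\partial_t-K_\delta)G_t=(sw_\delta'-w_\delta)\,\frac{A_t'}{s}.
\end{equation}
The functions $sw'-w$ and $w-s_+$ are constant on either side of $[-1,1]$, hence bounded. By scaling, $sw_\delta'-w_\delta$ and $w_\delta-s_+$ are $O(\delta)$ uniformly on $\R$, and $M(w_\delta)\le C\delta$. It follows that
\[
\norm{(i\partial_t-K_\delta)G_t}\le C\delta,\qquad \norm{G_t-e^{-itK_D}f}\le C\delta,\qquad M(G_t)\le C\delta .
\]
Lemma \ref{lift} now gives $\norm{e^{-it\Ht}JG_0-JG_t}\le C(\delta+\eps^{1/2}\delta^{-3/2})$. Replacing $G_0$ by $f$ and $G_t$ by $e^{-itK_D}f$ costs at most $C\delta$, and \eqref{rate} is proved.
\end{proof}

\begin{rem}
The function $JG_t$ is supported inside the tube, so \eqref{rate} remains true if a Dirichlet wall is placed at $d_\Gamma=\delta$. Moreover, \eqref{key} and Duhamel's inequality on the line give $e^{-itK_\delta}f=e^{-itK_D}f+O(\delta)$. For the initial states in question, the two intermediate approximations of DT are thus recovered as by-products.
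\end{rem}

The result on the dynamics is now complete. We turn to the resolvent of $K_\delta$, which is the subject of theorem~4 of DT.

\begin{theo}\label{resolvent}
Suppose that the curve is not resonant, and fix $z$ with $\operatorname{Im}z>0$. For small $\delta$, the point $z^2$ is in the resolvent set of $K_\delta$, and
\[
\norm{(K_\delta-z^2)^{-1}-(K_D-z^2)^{-1}}\le C\delta .
\]
\end{theo}

\begin{proof}
Take $\psi\in H^2(\R)$ and set $f=(K_\delta-z^2)\psi$, $g=(K_D-z^2)^{-1}f$ and $N=\norm\psi+\norm f$. For $\abs s>\delta$ we have $\psi''=-2(f+z^2\psi)$, so $\abs{\psi'(\pm\delta)}\le CN$ by the Sobolev inequality on a half-line.

A solution of \eqref{zero} is determined by its two slopes, which are arbitrary. Hence $v\mapsto(K_1v,v'(-1),v'(1))$ is a bounded bijection of $H^2(-1,1)$ onto $L^2(-1,1)\times\mathbb C^2$, and its inverse is bounded. Taking $v(s)=\psi(\delta s)$, we obtain
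\[
\sup_{\abs s\le\delta}\abs\psi\le C\big(\delta^{3/2}\norm{K_\delta\psi}+\delta\abs{\psi'(-\delta)}+\delta\abs{\psi'(\delta)}\big)\le C\delta N .
\]
The function $g$ obeys the same bound, because $g(0)=0$ and $\abs{g'}\le C\norm f$. For $\pm s>\delta$ the difference $\psi-g$ is a square integrable solution of $-\frac12v''=z^2v$, so it equals $(\psi-g)(\pm\delta)\,e^{i\sqrt2z(\abs s-\delta)}$. Therefore $\norm{\psi-g}\le C\delta N$.

Since $\norm g\le C\norm f$, this implies $\norm\psi\le C\norm f$ for small $\delta$. Thus $z^2$ is in the resolvent set of the self-adjoint operator $K_\delta$, and $\norm{\psi-g}\le C\delta\norm f$.
\end{proof}

It remains to see that the hypothesis of these two theorems is generic and cannot be removed.

\begin{prop}\label{generic}
\emph{(a)} For a given $k$, at most finitely many angles $\vartheta\in(0,\pi)$ are resonant. If $\abs k\le1$, none is.

\emph{(b)} Suppose that the curve is resonant, and let $\delta\to0$ with $\eps^{1/5}/\delta\to0$. Then there is $f\in C_0^\infty(\R\setminus\{0\})$ for which the left-hand side of \eqref{rate} does not tend to zero. Moreover, $K_\delta$ does not converge to $K_D$ in the strong resolvent sense.
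\end{prop}

\begin{proof}
(a) Solve \eqref{zero} with $w(-1)=1$ and $w'(-1)=0$. Then $w'(1)$ is an entire function of $\vartheta$, equal to $-\frac14\vartheta^2\int k^2+O(\vartheta^4)$ near $0$. It therefore has finitely many zeros in $(0,\pi)$. If $\abs k\le1$ and $w$ is a real solution with $w'(\pm1)=0$, Wirtinger's inequality on $(-1,1)$ and an integration by parts give
\[
\frac{\pi^2}{4}\int(w')^2\le\int(w'')^2\le\frac{\vartheta^2}{4}\int\frac{\vartheta^2k^2}{4}\,w^2=\frac{\vartheta^2}{4}\int(w')^2 .
\]
So $w$ is constant, and \eqref{zero} forces $w=0$.

(b) Let $w\ne0$ be a bounded solution, and put $c(s)=w(\pm1)$ for $\pm s>0$. Both values are nonzero. Let $p_t$ be the free evolution on $\R$ of a nonzero $p_0\in C_0^\infty(0,\infty)$, and set
\[
B_t(s)=p_t(s)+p_t(-s),\qquad G_t=w(s/\delta)B_t,\qquad f=cB_0 .
\]
Then $(i\partial_t-K_\delta)G_t=\delta^{-1}w'(s/\delta)B_t'$. This function is supported in $[-\delta,\delta]$, and it is uniformly bounded because $B_t'(0)=0$. The same two properties hold for $G_t-cB_t$, and $M(G_t)\le C$. By lemma \ref{lift}, and by Duhamel's inequality on the line,
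\[
\norm{e^{-it\Ht}Jf-J(cB_t)}\to0,\qquad e^{-itK_\delta}f\to cB_t .
\]
On the other hand, $cB_t-e^{-itK_D}f=2w(1)p_t(-s)$ for $s>0$. For $t>0$ this does not vanish identically, since $p_t$ is real analytic and nonzero. Both claims follow, because $\norm\phi\to1$ and strong resolvent convergence implies strong convergence of the groups.
\end{proof}

\begin{rem}
Resonances do occur among the profiles singled out in DT, which equal $1$ for $\abs s<1/2$ and $0$ for $\abs s>3/4$. They also occur among non-negative profiles, contrary to a parenthetical claim in the introduction of that paper.

Indeed, suppose that $\int_{\pm s>0}s^2k^2\,ds>4$ for both signs and that $\int_{-1}^sk$ stays in $[-1,2]$. The second Neumann eigenvalue of $-\partial_s^2-\vartheta^2k^2/4$ on $(-1,1)$ is positive for $\vartheta=0$. It is negative for $\vartheta=1$, by the min-max principle with the trial functions $\max(\pm s,0)$. Hence some $\vartheta\in(0,1)$ is resonant. The direction of the tangent varies by less than $3<\pi$, so the curve has no self-intersections.

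Two narrow non-negative bumps of mass $1/2$ at $s=\pm1/2$ meet both conditions. So does $k_0+(\beta(s)\sin\lambda s)'$ for large $\lambda$. Here $k_0$ is a profile of the type used in DT with $\abs{k_0}\le1$, and $\beta\ne0$ is smooth, even and supported in $1/2<\abs s<3/4$, with $\abs\beta\le1/2$. The vertex condition that replaces the Dirichlet one in the resonant case is described in Albeverio \emph{et al.} (2007).
\end{rem}

\bigskip
\footnotesize

\refitem Albeverio, S., Cacciapuoti, C. and Finco, D., ``Coupling in the singular limit of thin quantum waveguides'', J. Math. Phys. \textbf{48}, 032103 (2007); arXiv:math-ph/0611059.

\refitem Cacciapuoti, C., ``Graph-like asymptotics for the Dirichlet Laplacian in connected tubular domains'', arXiv:1102.3767 (2011).

\refitem Dell'Antonio, G. and Costa, E., ``Effective Schr\"odinger dynamics on $\eps$-thin Dirichlet waveguides via quantum graphs I: star-shaped graphs'', arXiv:1004.4750 (2010).

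\refitem Dell'Antonio, G. and Tenuta, L., ``Quantum graphs as holonomic constraints'', J. Math. Phys. \textbf{47}, 072102 (2006); arXiv:math-ph/0603044. Statements are quoted from the arXiv version.

\refitem Duclos, P. and Exner, P., ``Curvature-induced bound states in quantum waveguides in two and three dimensions'', Rev. Math. Phys. \textbf{7}, 73--102 (1995).

\refitem Froese, R. and Herbst, I., ``Realizing holonomic constraints in classical and quantum mechanics'', Commun. Math. Phys. \textbf{220}, 489--535 (2001).

\refitem Golovaty, Yu. D. and Hryniv, R. O., ``On norm resolvent convergence of Schr\"odinger operators with $\delta'$-like potentials'', J. Phys. A: Math. Theor. \textbf{43}, 155204 (2010); arXiv:0911.1046.

\refitem Grieser, D., ``Spectra of graph neighborhoods and scattering'', Proc. London Math. Soc. \textbf{97}, 718--752 (2008).

\refitem Molchanov, S. and Vainberg, B., ``Scattering solutions in networks of thin fibers: small diameter asymptotics'', Commun. Math. Phys. \textbf{273}, 533--559 (2007).

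\end{document}
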